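# Localization Length of Random Band Matrices with Preferential Basis beyond Overlapping Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length $\xi$ of a Gaussian band matrix of width $b$ superimposed on a random diagonal of strength $W$, including the range $W\gtrsim\sqrt b$ where the $\sigma$ model is not available. For $W\ge b^\alpha$ with any $\alpha>1/4$, we prove that $\xi$ equals $2b/\ln(1+2b/\xi_\sigma)$ up to a bounded factor, where $\xi_\sigma$ is the $\sigma$-model length. This factor tends to one on both sides of the crossover at $W\sim\sqrt b$. In the perturbative regime we obtain $b/\xi$ up to an additive constant and find a doubly logarithmic correction to the known estimate.

Random band matrices (RBM) are standard models of quantum chaos and of disordered wires [1]. Shepelyansky [2] added a strongly fluctuating diagonal, a preferential basis (PB), in order to describe two interacting particles in a random potential (see also [3]). Frahm and Müller-Groeling [4] and Fyodorov and Mirlin [5] mapped RBM with PB onto a $\sigma$ model and calculated the localization length. Their saddle-point approximation requires overlapping resonances, $W\ll\sqrt b$. For $W\gg\sqrt b$ there is the perturbative estimate $\xi\sim2b/\ln(W^2/b)$ [2,4], and neither argument covers the crossover. Rigorous work has since established the scale $b^2$ for ordinary RBM [6,7]. For block models with invariant Gaussian blocks, localization at weak coupling was proved in [8], and Yin [9] found the localization scale of the block Anderson model at all couplings up to factors $b^\epsilon$. An exact Lyapunov spectrum is known for a continuous multichannel model [10]. These results do not cover a dominant diagonal with independent entries.

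In this letter we treat the sharply cut-off band of [2,4] with a general diagonal distribution. We obtain $\xi$ up to constant factors throughout the crossover, sharpen the perturbative estimate, and prove the $\sigma$-model formula with its prefactor for $b^\alpha\le W\ll\sqrt b$. On the perturbative side we use a variant of the fractional moment method [11]. Elsewhere we grow the sample against an absorbing lead. This construction draws on Lloyd's treatment of Cauchy disorder [12], on the growth of wires by slices [13], and on resolvent martingales [14].

We consider
$$H_{ij}=\eta_i\delta_{ij}+\zeta_{ij}.\tag{1}$$
For $0<|i-j|\le b$, the $\zeta_{ij}=\zeta_{ji}^*$ are independent centered Gaussians, real ($\beta=1$) or complex ($\beta=2$), with $\langle|\zeta_{ij}|^2\rangle=t^2=1/b$. All other $\zeta_{ij}$ vanish, and any diagonal part of $\zeta$ is absorbed in $\eta$. At a fixed energy $E$, the $V_i=\eta_i-E$ are independent with a common density $\rho_0$. We assume
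$$\rho_0\le \frac{C_0}W,\qquad {\rm Prob}(|V|>\lambda)\le\frac{C_0W}\lambda,\qquad \rho_0\ge\frac1{C_0W}\ \text{ and }\ |\rho_0'|\le\frac{C_0}{W^2}\ \text{ for } |V|\le\frac W{C_0}.\tag{2}$$
Box, Gaussian and Cauchy distributions are included. Put
$$\rho=\rho_0(0),\qquad \Gamma=\pi\rho,\qquad \kappa=\Gamma/t\asymp\sqrt b/W .$$
Up to a constant, $\kappa^2$ counts the coupled levels within one Breit–Wigner width. As in [4], regime (i) is $\kappa\ll1$ and regime (ii) is $\kappa\gg1$ with $W\gg1$. The result of [4,5] for regime (ii) reads
$$\xi_\sigma=\tfrac43\beta\kappa^2b .$$

We define $\xi$ by the typical decay of the Green's function of the $N\times N$ matrix,
$$1/\xi=-\lim_{N\to\infty}N^{-1}\big\langle\ln|(H-E)^{-1}_{N1}|\big\rangle .$$
All our estimates hold for both the upper and the lower limit. Fix $\alpha>1/4$. Constants may depend on $C_0$ and $\alpha$, but not on $b$ or $W$.

**Theorem.** *There are $\kappa_0>0$ and $b_0$ with the following properties.*

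*(a) For all $b\ge1$ and $\kappa\le\kappa_0$,*
$$b/\xi=\ln(1/\kappa)+\ln\min\{b,\ln(1/\kappa)\}+O(1).\tag{3}$$

*(b) For $b\ge b_0$, $W\ge b^\alpha$ and $\kappa\ge\kappa_0$, we have $c\le\xi/\xi_\sigma\le C$.*

*(c) If $W\ge b^\alpha$ and $\kappa\to\infty$, then $\xi/\xi_\sigma\to1$.*

*Consequently, for all $b\ge b_0$ and $W\ge b^\alpha$,*
$$\xi=\Theta\,\frac{2b}{\ln(1+2b/\xi_\sigma)},\qquad c\le\Theta\le C,\qquad \Theta\to1\ \text{ as }\kappa\to0\text{ or }\kappa\to\infty.\tag{4}$$

We first collect some elementary facts. Let $\Lambda\ni1$ be a finite set of sites, and let $U$ be a deterministic diagonal matrix with damping ${\rm Im}\,U\ge0$. Put $G=(H_\Lambda-E-U)^{-1}$ and $\psi=Ge_1$. Subscripts denote restrictions, and a superscript $(j)$ means that site $j$ is deleted. Let $\mathcal N_j$ be the set of sites of $\Lambda$ coupled to $j$, and $z_j$ the vector of these couplings. The Schur and Ward identities are
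$$G_{jj}=\frac1{V_j-\Sigma_j},\qquad \Sigma_j=U_j+z_j^\dagger G^{(j)}z_j,\qquad {\rm Im}\,G=G^\dagger({\rm Im}\,U)G=G({\rm Im}\,U)G^\dagger .\tag{5}$$
Given $G^{(j)}$, and with $J=\mathcal N_j$,
$$z_j^\dagger G^{(j)}z_j\ \text{ has mean }\ t^2\,{\rm tr}\,G^{(j)}_{JJ}\ \text{ and variance at most }\ 2t^4\|G^{(j)}_{JJ}\|_2^2,\tag{6}$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For $j\ne1$ and $i\ne j$,
$$\psi_j=-\frac{t\,g_j\|\psi^{(j)}_{\mathcal N_j}\|}{V_j-\Sigma_j},\qquad \psi_i=\psi_i^{(j)}-\psi_j\,(G^{(j)}z_j)_i .\tag{7}$$
Here $g_j$ is, given $G^{(j)}$, a centered Gaussian with $\langle|g_j|^2\rangle=1$.

Divide the second relation in (7) by $\psi_j$. Projecting on $\psi^{(j)}_{\mathcal N_j}$, or using the triangle inequality on a set $B\subset\mathcal N_j$, gives
$$\frac{\|\psi_{\mathcal N_j}\|}{|\psi_j|}\ge\frac{|V_j-\sigma_j|}{t|g_j|},\qquad \frac{\|\psi_B\|}{|\psi_j|}\le\frac{|V_j-\Sigma_j|}{t|g_j|}+\|(G^{(j)}z_j)_B\| .\tag{8}$$
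The complex number $\sigma_j$, like $g_j$ and $\Sigma_j$, does not depend on $V_j$.

Let $m(z)=\langle(V-z)^{-1}\rangle$ and $m_0=m(i0)$. By (2), ${\rm Im}\,m_0=\Gamma$, $|m_0|\le C\rho$, and
$$|m(z)-m_0|\le C\rho\,\min(1,|z|/W)\,\ln(2+W/{\rm Im}\,z).\tag{9}$$
For $|z|\le W/2C_0$ this follows by integrating $|m'(z)|\le CW^{-2}\ln(2+W/{\rm Im}\,z)$. For larger $|z|$ it follows from the bound on $\rho_0$.

**Lemma 1.** *Let $W\ge1$, and let the $V_i$ be independent with densities at most $C/W$ and Stieltjes transforms $m_i$. Let $I$ contain at most $Lb$ sites, and put $\omega_i=\min(1,|\Sigma_i|/W)$. With constants depending on $L$,*
$$\langle{\rm Im}\,G_{ii}\rangle\le C\rho,\qquad {\rm Prob}(|G_{ii}|>\lambda)\le C\rho/\lambda,\qquad {\rm Prob}(\|G_{II}\|_2>\lambda)\le Cb\rho/\lambda,\tag{10}$$
$$\langle\omega_i\rangle\le|U_i|/W+CW^{-2}\ln(2+bW).\tag{11}$$
*If $\tau\le{\rm Im}\,U\le C(\tau+\rho)$ on $I$, and $J\subset I$, then*
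$$\langle\|G_{II}\|_2^2\rangle\le\frac{Cb\rho}\tau,\qquad {\rm tr}\,G_{JJ}=\sum_{i\in J}\langle m_i(\Sigma_i)\rangle_I+\Delta,\qquad\langle|\Delta|^2\rangle\le\frac{Cb\rho(\tau+\rho)}{\tau^2},\tag{12}$$
*where $\langle\cdot\rangle_I$ averages over the $V_i$ with $i\in I$.*

*Proof.* The first two bounds follow by integrating (5) over $V_i$ [15]. The Ward identity gives $\tau\|G_{II}\|_2^2\le{\rm Im\,tr}\,G_{II}$, and hence the first bound in (12).

For the last bound in (10), let $\hat G$ have the extra damping $\tau=1/\lambda$ on $I$. Then $G_{II}=\hat G_{II}(1+i\tau\hat G_{II})^{-1}$, so $\|\hat G_{II}\|_2\le\lambda/2$ implies $\|G_{II}\|_2\le\lambda$. Now apply Markov's inequality. To get (11), use (6), bound the trace by the sum of the moduli of its terms, and integrate the tails in (10).

Finally, deleting $i\in I$ changes ${\rm tr}\,G_{JJ}$ by $\sum_{k\in J}G_{ik}G_{ki}/G_{ii}$. By (5), the modulus of this change is at most ${\rm Im}\,\Sigma_i/(\tau|V_i-\Sigma_i|)$. Its mean square is therefore at most $C\rho\langle{\rm Im}\,\Sigma_i\rangle/\tau^2\le C\rho(\tau+\rho)/\tau^2$. By the Efron–Stein inequality [16], $\langle|\Delta|^2\rangle$ is at most the sum of these mean squares. ∎

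When $\Lambda$ is an interval and $|U|\le C\rho$, (8) and (10) also give the crude bound
$${\rm Prob}\big(\|\psi_B\|>K|\psi_j|\big)\le C(bW)^CK^{-c},\qquad B\subset\mathcal N_j,\quad j\ne1.\tag{13}$$

We begin with regime (i) and prove part (a), taking $U=0$. Put
$$p=\ln(1/\kappa),\qquad \ell=\lceil b/p\rceil,\qquad \varepsilon=\rho t\ell .$$
Then $p\le\ln(1/\varepsilon)\le2p$, and (3) is equivalent to $b/\xi=\ln(1/\varepsilon)+O(1)$.

For the lower bound on $1/\xi$, divide the sites into consecutive cells $I_0,I_1,\dots$ of length $\ell$. Fix $r\ge1$, and let $\mathcal N$ consist of all sites within distance $b$ of $I_r$. Let $j\in I_r$ and $\theta>0$. On the event $\|\psi_{\mathcal N}\|\le\theta/\varepsilon$, (7) and the first inequality in (8) give
$$|\psi_j|\le\frac{t|g_j|}{|V_j-\sigma|}\,\min\{\theta/\varepsilon,\|\psi^{(j)}_{\mathcal N}\|\}.$$
Here $\sigma$ is $\sigma_j$ or $\Sigma_j$, according to which term attains the minimum, and it does not depend on $V_j$.

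We now use the two inequalities
$$1\{\|\psi_{I_r}\|>\theta\}\le\sum_{j\in I_r}\min(1,|\psi_j|^2/\theta^2),\qquad\int\min(1,a^2/|V-\sigma|^2)\,dV\le4a .$$
They yield
$${\rm Prob}(\|\psi_{I_r}\|>\theta)\le{\rm Prob}(\|\psi_{\mathcal N}\|>\theta/\varepsilon)+\frac{C\varepsilon}{\theta\ell}\sum_{j\in I_r}\big\langle\min\{\theta/\varepsilon,\|\psi^{(j)}_{\mathcal N}\|\}\big\rangle .$$
Let $a_r$ be the maximum of $\langle\|\psi_{I_r}\|^{1/2}\rangle$ over all $\Lambda\subset[1,N]$ containing site 1. By (10), $a_r$ is bounded uniformly in $N$. Integrating the last inequality against $d\sqrt\theta$ gives
$$a_r\le C\sqrt\varepsilon\sum_{|r'-r|\ell\le b+\ell-1}a_{r'},\qquad r\ge1.\tag{14}$$

Choose $\gamma$ by $2\gamma b=\ln(1/\varepsilon)-C_1$. For small $\kappa_0$ we have $\gamma(\ell-1)\le1$ and $\gamma\ell\ge1/4$. Hence
$$C\sqrt\varepsilon\sum_{r'}e^{\gamma\ell(r-r')}\le C'\sqrt\varepsilon\,e^{\gamma b}\le\tfrac12$$
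once $C_1$ is large. It follows that $a_r\le a_0e^{-\gamma\ell r}$, and Jensen's inequality gives $1/\xi\ge2\gamma$.

For the upper bound take $\Lambda=[1,N]$ and the disjoint cells $J_r=r(b-\ell+1)+\{1,\dots,\ell\}$. Every site of $J_{r+1}$ is coupled to all of $J_r$. By (8), for $j\in J_{r+1}$,
$$\ln\frac{\varepsilon\|\psi_{J_r}\|}{\|\psi_{J_{r+1}}\|}\le\ln(1+\rho\ell|V_j|)+R_j,\tag{15}$$
$$R_j=\ln\Big[(1+|g_j|^{-1})\,(1+\rho b|\Sigma_j|)\,(1+\|(G^{(j)}z_j)_{J_r}\|)\Big].$$

We claim that $\langle R_j^2\rangle\le C$. Put $I=\mathcal N_j$. Since $\kappa\le1$, (6) and (10) show that it suffices to give $|{\rm tr}\,G^{(j)}_{II}|/b\rho$ a uniform power-law tail. Add the damping $\tau=1/b\rho$ on $I$, obtaining $\hat G$. This changes the trace by at most $\tau\|G^{(j)}_{II}\|_2\|\hat G_{II}\|_2$, which has the required tail by (10) and (12). For $\hat G$, (12) gives $\langle|\Delta|^2\rangle\le C(b\rho)^2$. Moreover, (9), (11) and $W^2\ge cb$ give
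$$\langle|m(\Sigma_i)|\rangle\le C\rho\,[1+\langle\omega_i\rangle\ln(2+b)]\le C\rho .$$
This proves the claim.

Now choose in (15) the site $j$ with the smallest $|V_j|$. By (2), the first term on the right has bounded mean. If $|V_j|$ has quantile $q$, then $j$ is chosen with probability $(1-q)^{\ell-1}$. Since $R_j$ is independent of $V_j$, the Cauchy–Schwarz inequality bounds the mean of the second term by
$$C\ell\int_0^1(1-q)^{(\ell-1)/2}dq\le2C .$$
Sum (15) over $r$. The two ends of the chain contribute terms bounded in $N$, by (5), (10) and (13). Thus $(b-\ell+1)/\xi\le\ln(1/\varepsilon)+C$. Since $\ell-1\le b/p$, part (a) follows.

We turn to the crossover and to regime (ii). From now on $\kappa\ge\kappa_0$, $W\ge b^\alpha$, and $b$ is large. In particular, $W\le C\sqrt b$, and $\kappa/W$ is bounded by a negative power of $b$. The main estimate says that a solution cannot be much smaller on one piece of the sample than on a neighboring piece.

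**Lemma 2.** *Let $\Lambda=[1,n]$ and $|U|\le C\Gamma$. Let $I\not\ni1$ be an interval of at most $Lb$ sites. Let $B,F\subset I$ be disjoint, with $|F|\ge b/3$ and $B\subset\mathcal N_j\subset I$ for all $j\in F$. Let $K_0\le K\le cW^2$. Outside an event of probability $C/(K\kappa)^2$, every $\chi=G(ae_1+f)$ with $a\in\mathbb C$ and $f$ supported in $I$ satisfies*
$$\|\chi_B\|\le C\big(\sqrt K\,\|\chi_F\|+\|f\|/\Gamma\big).\tag{16}$$
*The constants may depend on $L$.*

*Proof.* Let $R=\{j\in F:|V_j|\le K\Gamma\}$ be the set of resonant sites. Outside probability $2e^{-cK\kappa^2}$, their number is $k\asymp K\kappa^2$, so that $t\sqrt k\asymp\sqrt K\,\Gamma$. Condition on $R$. The remaining $V_i$ are independent with densities at most $C/W$, and
$$|m_i(z)|\le2|m(z)|+C\rho\ln(2+K)\qquad\text{for }{\rm Im}\,z\ge\Gamma .$$

Delete $R$ and add the damping $\Gamma$ on $I'=I\setminus R$. Call the resulting Green's function $\hat G$, and put $A=\hat G_{I'I'}$. For each $J\subset I'$, (9), (11) and (12) bound $|{\rm tr}\,A_{JJ}|$ by $Cb\rho\ln(2+K)$ plus a variable with mean square at most
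$$C(b\rho)^2(\kappa^{-2}+W^{-2}\ln^3b)\le C'(b\rho)^2\kappa^{-2}.$$
Fix a small $c_1$ and take $K_0$ large. By the Chebyshev and Markov inequalities, the following hold outside probability $C/(K\kappa)^2$:

- $|{\rm tr}\,A|\le c_1Kb\rho$.
- For all $j$ in a set $R'\subset R$ of size at least $k/2$, we have $|{\rm tr}\,A_{JJ}|\le Kb\rho$ with $J=\mathcal N_j\setminus R$.

The Ward identity now gives $\|A\|_2^2\le c_1Kb$. Split the singular value decomposition as $A=A_1+A_0$, where $A_1$ contains the singular values above $1/2\Gamma$. The rank of $A_1$ is at most $4\Gamma^2\|A\|_2^2\le k/100$. The matrix $Q=(1+i\Gamma A_0)^{-1}A_0$ obeys
$$\|Q\|\le1/\Gamma,\qquad\|Q\|_2^2\le CKb,\qquad\|Q-A\|_1\le2\Gamma\|A\|_2^2\le CKb\rho,$$
where $\|\cdot\|_1$ is the trace norm.

Put $Z=\zeta_{I'R}$. The equations for $\chi$ outside $R$ give
$$(1+i\Gamma A)\chi_{I'}=a(\hat Ge_1)_{I'}+A(f_{I'}-Z\chi_R).$$
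Moving the terms with $A_1$ to the right, we obtain
$$\chi_{I'}=w+Q(f_{I'}-Z\chi_R),\qquad w\in\mathcal U.\tag{17}$$
The space $\mathcal U$ has dimension at most $k/50$ and depends only on $\hat G$. For $\beta=1$ we enlarge it by its complex conjugate, so that it has a real basis.

The Gaussian matrices $Z$ and $\zeta_{RR}$ are independent of $\hat G$. We use two standard facts [17]. First, a quadratic form with matrix $M$ in independent standard Gaussians deviates from its mean by at most $C(\sqrt s\,\|M\|_2+s\|M\|)$, outside probability $2e^{-s}$. Second, a $k_1\times k_2$ standard Gaussian matrix has smallest singular value at least $\sqrt{k_1}-\sqrt{k_2}-s$, outside probability $e^{-s^2/2}$.

The first fact, with a net of $e^{Ck}$ unit vectors, shows that outside probability $Ce^{-ck}$
$$\|QZ\|+\|Z^\dagger Q\|\le C\sqrt K,\qquad\|\zeta_{RR}\|+\|Z^\dagger QZ-\langle Z^\dagger QZ\rangle_Z\|\le CK\Gamma .$$
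The mean $\langle Z^\dagger QZ\rangle_Z$ is diagonal, with entries $t^2\,{\rm tr}\,Q_{JJ}$. These are at most $CK\Gamma$ in modulus for $j\in R'$.

The second fact gives
$$\|(Z^\dagger w)_{R'}\|\ge c\sqrt K\,\Gamma\,\|w_B\|\qquad\text{for all }w\in\mathcal U.\tag{18}$$
To see this, condition on the couplings from $R$ to $I'\setminus B$ and project out their contribution, which spans at most $k/25$ dimensions. What remains is a full Gaussian matrix with at least $k/2-k/25$ rows, acting on at most $k/25$ dimensions.

By (17), the equations for $\chi$ on $R$ read
$$Z^\dagger w=f_R-Z^\dagger Qf_{I'}-(V_R-U_R+\zeta_{RR}-Z^\dagger QZ)\chi_R .$$
On $R'$, the right side has norm at most $C\sqrt K\|f\|+CK\Gamma\|\chi_R\|$. Now (18) bounds $\|w_B\|$, and (17) gives (16). ∎

We now attach the lead. Put $D_n(i)=(1-(n-i)/b)_+$, which is the total variance of the couplings from site $i$ to sites beyond $n$. Define
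$$G_n=(H_{[1,n]}-E-m_0D_n)^{-1},\qquad T_n={\rm Im}\,(G_n)_{11}=\Gamma\sum_iD_n(i)\,|(G_n)_{i1}|^2 .$$
Let $P$ project on the last $b$ sites, which we call the window. We have $D_n\ge1/b$ there, so $\|PG_nP\|\le b/\Gamma$. The resolvent identity and (10) compare $\|PG_ne_1\|$ with its undamped value. Together with (13), this shows that $\langle\ln T_N\rangle-2\langle\ln|(H-E)^{-1}_{N1}|\rangle$ is bounded in $N$. It therefore suffices to compute $\langle\ln T_n-\ln T_{n+1}\rangle$ for large $n$.

We compare both terms with $T={\rm Im}\,G_{11}$, where from now on $G=G_{n+1}^{(n+1)}$. Put
$$\psi=Ge_1,\qquad\psi'=G^\dagger e_1,\qquad h=\frac{\Gamma\|P\psi\|^2}T,\qquad h'=\frac{\Gamma\|P\psi'\|^2}T,\qquad\bar h=\sqrt{hh'} .$$
The Ward identity gives $h,h'\ge1$. Apply Lemma 2 to the two halves of the window, for $G$ and for $G^T$, which has the same law. This yields
$${\rm Prob}(\max(h,h')>K)\le C/(K\kappa)^2,\qquad K_0\le K\le cW^2.\tag{19}$$
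Let $\mathcal G$ be the event $\max(h,h')\le c_2W^2$, with $c_2$ small. On $\mathcal G$ the ratio $\bar h/b$ is small. We write $\langle\,\cdot\,;\mathcal G\rangle$ for an average restricted to $\mathcal G$.

Write $z$, $V$ and $\Sigma=m_0+z^\dagger Gz$ for the quantities of site $n+1$. Define
$$X=\frac{(\psi'^\dagger z)(z^\dagger\psi)}T,\qquad Y={\rm Im}\,\Sigma+\tfrac12{\rm Re}\,X,\qquad y=\sqrt{Y^2-|X|^2/4}.$$
Then $|X|=\Gamma\bar h|gg'|/\kappa^2$, where $g$ and $g'$ are normalized Gaussians as in (7). The Cauchy–Schwarz inequality for the form ${\rm Im}\,G$ gives
$$|X|-{\rm Re}\,X\le\frac{|z^\dagger(\psi-\psi')|^2}{2T}\le2z^\dagger({\rm Im}\,G)z=2({\rm Im}\,\Sigma-\Gamma).$$
Hence $Y\ge\Gamma+|X|/2$ and $y\ge\Gamma$.

The Schur formula gives the exact relation
$$\frac{T_{n+1}}T=1+{\rm Im}\frac X{V-\Sigma}=\frac{|V-\Sigma'|^2}{|V-\Sigma|^2},\qquad\Sigma'={\rm Re}\,\Sigma-\tfrac12{\rm Im}\,X+iy,\tag{20}$$
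with $|\Sigma'-\Sigma|\le\frac32|X|$. The $V$-average of its logarithm is $-2\,{\rm Re}\int_\Sigma^{\Sigma'}m$. By (9),
$$\Big\langle\ln\frac{T_{n+1}}T\Big\rangle_V={\rm Im}(m_0X)-2\Gamma(Y-y)+O\big(\rho|X|\,(\omega_{n+1}+|X|/W)\ln b\big).\tag{21}$$

On the other hand, $G_n^{-1}=G^{-1}-\mu P$ with $\mu=m_0/b$. Therefore
$$T_n/T=1+{\rm Im}\big[\mu\,\psi'^\dagger P(1-\mu PGP)^{-1}P\psi\big]/T .$$
Since ${\rm Im}\,G\ge0$, the inverse has norm at most $|\mu|/{\rm Im}\,\mu\le C$. On $\mathcal G$ we obtain
$$\ln\frac{T_n}T={\rm Im}(m_0\langle X\rangle_z)+O\big(\bar h\,\omega'/b+\bar h^2/b^2\big),\qquad\omega'=\min(1,|\mu|\,\|PGP\|).\tag{22}$$
The terms linear in $X$ cancel between (21) and (22) after averaging over $z$.

It remains to bound the errors. By (10) and (11), $\Omega=\omega_{n+1}+\omega'$ has mean at most $CW^{-2}\ln b$. Since $gg'$ has exponential tails, $\langle(1+|gg'|)\Omega\rangle\le CW^{-2}\ln^2b$. This controls the part $\bar h\le K_0$. For the remaining part we use the Cauchy–Schwarz inequality and the bound $\langle\bar h^2;\mathcal G,\bar h>K_0\rangle\le C\kappa^{-2}\ln b$, which follows from (19). The total error on $\mathcal G$ is at most
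$$\frac{C\ln^3b}{b\kappa^2}\Big(\frac{\kappa^2}{W^2}+\frac\kappa W+\frac{\kappa^2}b\Big)=o\Big(\frac1{b\kappa^2}\Big).$$

Outside $\mathcal G$ we use
$$|\ln(T_{n+1}/T)|\le2\ln(1+\tfrac32|X|/\Gamma),\qquad T_n/T\le1+C\bar h/b,\qquad T/T_n\le C(1+\|PGP\|).$$
The last bound follows from $G=G_n-\mu G_nPG_n+\mu^2G_nPGPG_n$ and $D_n\ge P/b$. By (10) and (13), the moduli of both logarithms exceed $C\ln b+s$ with probability at most $Ce^{-cs}$. By (19), the complement of $\mathcal G$ has probability at most $CW^{-4}\kappa^{-2}$. It thus contributes $O(W^{-4}\kappa^{-2}\ln b)$, which is $o(1/b\kappa^2)$ because $\alpha>1/4$.

We arrive at the central formula. Uniformly in $n>3b$, as $b\to\infty$,
$$\tfrac12\langle\ln T_n-\ln T_{n+1}\rangle=\Gamma\,\big\langle Y-\sqrt{Y^2-|X|^2/4}\,;\mathcal G\big\rangle+o(1/b\kappa^2).\tag{23}$$
Its derivation does not require overlapping resonances.

Part (b) follows from $|X|^2/8Y\le Y-y\le|X|^2/4Y$. For the lower bound, $\bar h\ge1$ gives $\langle|X|;\mathcal G\rangle\ge c\Gamma/\kappa^2$, while (10) gives $\langle Y;\mathcal G\rangle\le C\Gamma+\langle|X|;\mathcal G\rangle$. By the Cauchy–Schwarz inequality, the main term in (23) is at least $c/[b(1+\kappa^2)]$. For the upper bound, $Y\ge\Gamma+|X|/2$ gives
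$$b\kappa^2\,\Gamma(Y-y)\le C(1+|gg'|^2)\min(\bar h^2,\kappa^2\bar h).\tag{24}$$
By (19), the part $\bar h>K_0$ of $\mathcal G$ contributes only $O(\kappa^{-2}\ln(2+\kappa))$ to the mean of (24). The remaining part is bounded. This proves (b).

For part (c), take any sequence of parameters with $\kappa\to\infty$ and $n/b\to\infty$. We show that, in probability,
$$\frac{{\rm Im}\,\Sigma}\Gamma\to2,\qquad\frac{\psi'^\dagger P\psi}{\|P\psi\|\,\|P\psi'\|}\to0,\qquad h,h'\to\sqrt6 .\tag{25}$$

Fix $L\ge3$ and let $I=(n-Lb,n]$. Apply Lemma 2 with $K=K_0$ to successive intervals of length about $b/2$, starting from the front half $F$ of the window. With probability tending to one, every $\chi$ as in that lemma obeys $\|\chi_I\|\le C_L(\|\chi_F\|+\|f\|/\Gamma)$. For $\chi=Gf$, the Ward identity also gives $\Gamma\|\chi_F\|^2\le C\|f\|\,\|\chi_I\|$. Hence, with probability tending to one,
$$\Gamma\|\psi_I\|^2+\Gamma\|\psi'_I\|^2\le C_LT,\qquad\|G_{II}\|\le C_L/\Gamma.\tag{26}$$

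Add a damping $\delta\Gamma$ on $I$, with $\delta$ small and fixed, and mark the resulting quantities by a hat. By (26), $\hat\psi_I$ and $\hat\psi'_I$ differ from $\psi_I$ and $\psi'_I$ by a relative error $O_L(\delta)$. Comparison with the case $\delta=1$, using (12) and (26), shows that $\|G_{II}\|_2$ and $\|\hat G_{II}\|_2$ are $O_L(\sqrt b)$ in probability. So ${\rm tr}\,PG$ and ${\rm tr}\,P\hat G$ differ by $O_L(\delta b\rho)$.

By (9), (11) and (12), ${\rm tr}\,\hat G_{JJ}=|J|m_0+o(b\rho)$ in probability for each $J\subset I$. The same holds with one site deleted. Using (6) and letting $\delta\to0$, we obtain the first limit in (25). We also obtain, uniformly in $j>n-(L-1)b$,
$$\hat\Sigma_j=2m_0+i\delta\Gamma+o(\Gamma)\quad\text{in probability}.\tag{27}$$

Let $v=\hat\psi_I/\|\hat\psi_I\|$, and let $\varphi$ be a continuous real function on $(-\infty,0]$ that vanishes for $x\le-L+1$. Consider
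$$\Phi=\sum_j\varphi\Big(\frac{j-n}b\Big)\Big(|v_j|^2-\frac{t^2}{2+\delta}\|v_{\mathcal N_j}\|^2\Big).$$
This is a bounded Lipschitz function of $v$. By (5) and (7), deleting site $j$ changes $\hat\psi_I$ by a relative amount at most $|g_j|/\delta\kappa$.

Expand one factor of $\Phi$ in $\langle\Phi^2\rangle$ as a sum over $j$. In the $j$th term, replace $\Phi$, $v_{\mathcal N_j}$ and the normalization of $v$ by their values with $j$ deleted. The cost is $o(1/b)$. Indeed, $\langle|V_j-\hat\Sigma_j|^{-2}\rangle_{V_j}\le C/\delta$, and on the rare event $|g_j|>\delta\kappa/2$ the first inequality in (8) gives $\langle|v_j|^2\rangle_{V_j}\le C\kappa|g_j|/b$.

After this replacement, $\Phi$ is independent of $V_j$ and $z_j$. By (27),
$$\langle|V_j-\hat\Sigma_j|^{-2}\rangle_{V_j}=\frac{{\rm Im}\,m(\hat\Sigma_j)}{{\rm Im}\,\hat\Sigma_j}\to\frac1{2+\delta}$$
boundedly and in probability. By (7) and $\langle|g_j|^2\rangle=1$, each term is therefore $o(1/b)$. Thus $\langle\Phi^2\rangle\to0$.

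The same argument applies to $\hat\psi'^\dagger P\hat\psi/(\|\hat\psi'_I\|\,\|\hat\psi_I\|)$. Its $j$th term contains $\langle(V_j-\hat\Sigma_j)^{-2}\rangle_{V_j}=m'(\hat\Sigma_j)$, which is bounded by $C/\delta$ and tends to zero in probability. Using (26) and letting $\delta\to0$ proves the second limit in (25).

For the third limit, consider the random measure with mass $\Gamma|\psi_i|^2/T$ at the point $x=(i-n)/b$. By (26), these measures are locally tight. Letting $\delta\to0$ in the statement $\Phi\to0$ shows that every limit has a density $u\ge0$ on $x\le0$ with
$$u(x)=\frac12\int_{x-1}^{\min(x+1,0)}u(x')\,dx',\qquad\int_{-1}^0(1+x)\,u(x)\,dx=1.\tag{28}$$
This is a Milne problem. Spitzer [18] proved that the homogeneous Wiener–Hopf equation with a symmetric probability kernel of variance $s^2$ has a monotone solution $u_*$ with $u_*(0)=1$ and $u_*(x)\sim\sqrt2\,|x|/s$. Here $s^2=1/3$.

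Every non-negative solution is a multiple of $u_*$, by the following standard argument. By the maximum principle, $u/u_*$ on $[-L,0]$ lies between its extrema on $[-L-1,-L]$. Three iterations of (28) show that, for $L\ge5$, any non-negative solution varies by at most a fixed factor on the latter interval. Thus $\sup u/u_*\le C\inf u/u_*$. Applied to $u-u_*\inf(u/u_*)$, this shows that the difference vanishes. In particular, $u(x)\sim\sqrt6\,u(0)|x|$.

To fix the normalization, extend $u$ by zero and let $q$ be its convolution with $\frac14(1-|x|)_+^2$, a kernel of mass $1/6$. Then $q''=\frac121_{[-1,1]}*u-u$. By (28), $q''$ vanishes for $x<0$ and has mass $1/2$ on $x>0$. Since $q=0$ for $x>1$, we get $q'=-1/2$ for $x<0$, and so $u\sim3|x|$. Hence
$$h\to\int_{-1}^0u=2u(0)=\sqrt6 .$$
The same holds for $h'$, which completes the proof of (25).

Wick's theorem and the second limit in (25) give $\langle|gg'|^2\rangle_z\to2/\beta$. Also $X/\Gamma\to0$ and $Y/\Gamma\to2$. Therefore
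$$b\kappa^2\,\Gamma(Y-y)=(1+o(1))\,\bar h^2|gg'|^2/16$$
in probability. The estimate following (24) allows us to take the average, and (23) yields
$$\frac{b\kappa^2}\xi\to\frac6{16}\cdot\frac2\beta=\frac3{4\beta}.$$
This is part (c), and the proof of the theorem is complete. ∎

We now specialize to Shepelyansky's model in the Gaussian form used in [4]. Here $\beta=1$, the $\eta_i$ are uniform on $[-W_b,W_b]$, and the off-diagonal variance is $1/[3(2b+1)]$. For $E/W_b$ in a compact subset of $(-1,1)$, rescaling gives $\kappa^2\simeq\pi^2b/24W_b^2$. Equation (4) becomes
$$\xi=\Theta\,\frac{2b}{\ln\big(1+36W_b^2/\pi^2b\big)} .$$
For $b^\alpha\le W_b\ll\sqrt b$, this proves the prediction $\xi\simeq\pi^2b^2/18W_b^2$ of [4]. For $W_b\gg\sqrt b$, (3) gives
$$\frac{2b}\xi=\ln\frac{W_b^2}b+2\ln\min\Big\{b,\ln\frac{W_b^2}b\Big\}+O(1).$$
The first term is the estimate of [2,4]. The second arises because the dominant paths hop by almost the full bandwidth, so that only about $b/\ln(W_b^2/b)$ sites are available at each step.

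The derivation of (14) uses only the bound on $\rho_0$ and the independence, zero mean and variance of the couplings. It also applies on $\mathbb Z^d$, with cubes of side $b$ as cells. There it gives exponential decay of $\langle|G_{ij}|^{1/2}\rangle$ as soon as $tb^d\sup\rho_0$ is below a constant depending only on $d$. The classical criteria [11,19] require an additional factor $\ln b$.

In conclusion, the single expression (4) describes the localization length of RBM with PB from the Breit–Wigner regime to the perturbative regime. It is asymptotically exact at both ends and correct up to constants in between. We have not determined the limiting value of $\Theta$ at finite $\kappa$. Our error bounds do not reach $W\le b^{1/4}$, and we have not treated the eigenvector statistics of [4,5]. Equation (23) offers a starting point for calculating the full crossover function.

**References**

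[1] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **67**, 2405 (1991).

[2] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[3] Ph. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **75**, 3501 (1995).

[4] K. Frahm and A. Müller-Groeling, Europhys. Lett. **32**, 385 (1995).

[5] Y. V. Fyodorov and A. D. Mirlin, arXiv:cond-mat/9507043.

[6] R. Drogin, arXiv:2508.05802.

[7] H.-T. Yau and J. Yin, arXiv:2501.01718; L. Erdős and V. Riabov, arXiv:2506.06441.

[8] R. Peled, J. Schenker, M. Shamis and S. Sodin, Int. Math. Res. Not. **2019**, 1030.

[9] J. Yin, arXiv:2611.09776.

[10] A. Grabsch, arXiv:2611.34455.

[11] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[13] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[14] P. von Soosten and S. Warzel, Lett. Math. Phys. **109**, 905 (2019).

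[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

[16] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[17] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013); K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. I (North-Holland, 2001), p. 317.

[18] F. Spitzer, Duke Math. J. **24**, 327 (1957).

[19] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
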